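\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2em,itemsep=2pt}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\sphere}{\widehat{\mathbb C}}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[A Short Proof of the No-Wandering Theorems]{A Short Proof of the No-Wandering Theorems in Bergweiler's Question 9}
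\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ye recently proved, without quasiconformal mappings, that rational maps and the transcendental meromorphic functions in Bergweiler's classes $\SSS$, $\F$, $\N$ and $\RR$ have no wandering domains.
We give a much shorter proof of the full theorem.
We keep Ye's hyperbolic area inequality, which forces a wandering domain to contain round disks that nearly touch the singular orbits.
For $\F$, $\N$ and $\RR$, Koebe's one-quarter theorem and the differential equation of the class bound the radii of these disks, while the singular orbits are surrounded by non-wandering disks of comparable size.
This one comparison replaces the separate expansion and asymptotic arguments previously used for these classes.
\end{abstract}
\maketitle

\section{Introduction}

Sullivan \cite{Sullivan} used quasiconformal deformations to show that rational maps have no wandering domains.
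His method was later carried over to several families of transcendental functions.
Bergweiler collected these results as Theorems~11 and~12 of his survey and raised the following problem.

\begin{question}[cf.\ Bergweiler, Question~9 {\cite[Section~4.6]{Bergweiler}}]
Do these two theorems have proofs that make no use of quasiconformal mappings?
\end{question}

Let $S(f)\subset\sphere$ be the singular set of $f$, that is, the smallest closed set over whose complement $f$ is a covering.
The families in question consist of transcendental meromorphic functions on $\C$, entire functions included:
\begin{align*}
 \SSS&=\{f: S(f)\text{ is finite}\},&
 \F&=\{f: f=z+Re^{Q}\},\\
 \RR_1&=\{f: f'=r(f-z)^2\},&
 \N&=\{f\text{ of finite order}: f'=re^p(f-z)\},\\
 \RR_2&=\{f: f'=r(f-z)(f-\tau)\},&
 \RR&=\RR_1\cup\RR_2.
\end{align*}
Here $r,R$ range over rational functions, $p,Q$ over polynomials, and $\tau$ over $\C$.
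Ye \cite[Theorem~A]{Ye} answered the question affirmatively.
Our purpose is to give a short proof of his result, again with no quasiconformal mappings or deformations.

\begin{maintheorem}\label{thm:main}
A map $f$ has no wandering Fatou component if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is rational of degree at least two, or
\item $f$ is a transcendental meromorphic function in $\SSS\cup\F\cup\N\cup\RR$.
\end{enumerate}
\end{maintheorem}

The quasiconformal proofs of (ii) are due to Eremenko and Lyubich \cite{EL}, Goldberg and Keen \cite{GK}, and Baker, Kotus and L\"u \cite{BKL} for $\SSS$, to Stallard \cite{Stallard} for $\F$, to Bergweiler \cite{BergweilerNewton} for $\N$, and to Bergweiler and Terglane \cite{BT} for $\RR$.
Ye's replacement for deformation theory, introduced in \cite{Ye1}, is that a puncture adds at most one unit of hyperbolic area.
The same idea excludes bounded wandering orbits \cite{PRW,DPU,Ye}; we do not discuss that or the other applications in \cite{Ye}.

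Ye's proof of (i) is brief, but his proof of (ii) is long \cite[Sections~3 and~4]{Ye}.
It handles multiply connected components with the classification of Ferreira and Rempe \cite{FR}, a theorem of Stallard, and chains of fixed points or poles.
It then treats $\F$, $\N\cup\RR_2$ and $\RR_1$ separately.
In each case it constructs a net of preimages, deduces hyperbolic expansion outside certain regions, and shows by asymptotic analysis that orbits in those regions enter invariant components.

None of these steps is needed here.
Let $\delta(z)$ be the Euclidean distance from $z$ to the Julia set.
The differential equation of a function in $\F\cup\N\cup\RR$ determines a length scale $1/s(z)$, and all but finitely many singular values lie in an explicit forward invariant set $A$.
We show that
\begin{equation}\label{eq:idea}
 \delta\le\frac5s\quad\text{on late wandering components},
 \qquad
 \delta\ge\frac1{20s}\quad\text{on }A.
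\end{equation}
Hence the disk of radius $\delta(z)$ about a wandering point $z$ can be enlarged by a fixed factor without meeting $A$.
The area inequality forbids this.

The first inequality in \eqref{eq:idea} is the main new point, and it is immediate from Koebe's theorem.
The second simplification is that one topological statement, Proposition~\ref{prop:simple}, gives simple connectivity in every case of Theorem~\ref{thm:main}.
The area computation itself is Ye's.
For rational maps our argument is essentially his, except that it needs no periodic points.
The closest precedent for \eqref{eq:idea} is the work of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Corollary~C and Section~4]{BFJK}.
They exclude wandering domains for particular Newton maps, such as $z-\tan z$, by showing that such domains would contain impossibly large disks.
Their argument requires control of every singular orbit.
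Further sources are named where they are used.

Section~\ref{sec:background} fixes notation and proves two lemmas on hyperbolic area.
Section~\ref{sec:framework} contains the two general propositions about wandering components.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Beyond textbook complex analysis and the basic properties of Fatou and Julia sets, we quote only a standard logarithmic derivative estimate, in Lemma~\ref{lem:p}.

\section{Background}\label{sec:background}

\subsection{Wandering components}
Throughout, $f$ is rational of degree at least two or transcendental meromorphic, and $S=S(f)$.
In the transcendental case $f(\infty)$ is undefined, $\infty$ belongs to the Julia set, and $f(K)$ means $f(K\cap\C)$.
The Julia set $J(f)$ is infinite, and the Fatou set is completely invariant \cite{Bergweiler}.
We put $\delta(z)=\dist(z,J(f)\cap\C)$ and write $D(z,t)$ for a Euclidean disk.

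A \emph{wandering orbit} is a sequence of distinct Fatou components $U_0,U_1,\dots$ with $f(U_n)\subset U_{n+1}$.
We always write $W=\bigcup_nU_n$.
By discarding initial terms, we can make $W$ avoid any given finite set.
Every limit function of $(f^n|_{U_0})$ is constant, since otherwise Hurwitz's theorem would place some point in infinitely many $U_n$.
By complete invariance, $U_n$ is a component of $f^{-1}(U_{n+1})$.
Thus $f:U_n\to U_{n+1}$ is a covering when $W\cap S=\varnothing$.

\subsection{Hyperbolic area}
An open set $G\subset\sphere$ is hyperbolic if it omits at least three points.
Let $\rho_G$ be its hyperbolic density, taken componentwise, with $\rho_\D(z)=(1-|z|^2)^{-1}$, and let $\alpha_G$ be the measure $\frac2\pi\rho_G^2\dd x\dd y$.
These are preserved by coverings and increase when $G$ shrinks.
We have $\alpha_\D(\D)=\infty$.
By Gauss--Bonnet, a sphere with $k\ge3$ punctures has total area $k-2$.

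The next two lemmas and their proofs follow \cite[Section~2]{Ye1}; the first is a case of Hejhal's theorem \cite{Hejhal}.

\begin{lemma}\label{lem:kernel}
Let $P_1\subset P_2\subset\cdots$ be finite sets with $|P_1|\ge3$, and let $G=\sphere\setminus\overline{\bigcup_jP_j}$.
Then $\rho_{\sphere\setminus P_j}\uparrow\rho_G$ pointwise on $G$.
\end{lemma}
\begin{proof}
Fix $z\in G$, which we may assume finite, and universal covers $\pi_j:\D\to\sphere\setminus P_j$ with $\pi_j(0)=z$.
The numbers $|\pi_j'(0)|=1/\rho_{\sphere\setminus P_j}(z)$ decrease and are at least $1/\rho_G(z)$.
By Montel's theorem a subsequence converges to a nonconstant map $\pi$.
This map is open and, by Hurwitz's theorem, omits every $P_j$.
So $\pi(\D)\subset G$, and Schwarz--Pick gives $|\pi'(0)|\le1/\rho_G(z)$.
\end{proof}

\begin{lemma}\label{lem:puncture}
If $G$ is hyperbolic and $E$ is finite, then the positive measure $\alpha_{G\setminus E}-\alpha_G$ on $G\setminus E$ has mass at most $|E|$.
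\end{lemma}
\begin{proof}
For a finitely punctured sphere this follows from Gauss--Bonnet.
In general, apply that case to $\sphere\setminus P_j$, where the finite sets $P_j$ increase to a dense subset of $\sphere\setminus G$.
Then use Lemma~\ref{lem:kernel} for $P_j$ and $P_j\cup E$, and Fatou's lemma.
\end{proof}

\section{Covering and area framework}\label{sec:framework}

\subsection{Simple connectivity}
The following proposition extends Baker's reduction for finite singular sets; see \cite[Lemma~1]{BKL}.
The pullback step in the proof also appears in \cite{Baker} and \cite[Section~3.5]{Ye}.

\begin{proposition}\label{prop:simple}
Let $(U_n)$ be a wandering orbit.
Suppose that $S$ lies in a compact set $L\subset\sphere\setminus W$ with finitely many components.
Then every $U_n$ is simply connected, and every $f:U_n\to U_{n+1}$ is a conformal isomorphism.
\end{proposition}
\begin{proof}
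First let $D$ be a Jordan domain with $D\cap S\subset\{v\}$ for some $v\in D$.
We recall why each component $G$ of $f^{-1}(D)$ is simply connected.
The domain $G^*=G\setminus f^{-1}(v)$ covers $D\setminus\{v\}$.
If the degree is infinite, $G^*$ is conformally a disk.
It then has no isolated boundary point, so $G=G^*$.
If the degree is finite, $G^*$ is a conformal disk with one point $q\in\sphere$ removed, and $f(z)\to v$ as $z\to q$.
Thus $q$ is not an essential singularity, and $G=G^*\cup\{q\}$.

Since the maps $U_n\to U_{n+1}$ are coverings and we may reindex, it suffices to contract an arbitrary nonconstant loop $\gamma_0$ in $U_0$.
The spherical diameters of the loops $\gamma_n=f^n\circ\gamma_0$ tend to zero.
For large $n$, enclose $\gamma_n$ in a small spherical disk, and let $H_n$ be the union of $\gamma_n$ and its complementary components inside that disk.
Then $H_n$ is a continuum with connected complement, $\partial H_n\subset\gamma_n$, and the diameter of $H_n$ tends to zero.

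A component of $L$ that meets $H_n$ lies in $H_n$, because it misses $\partial H_n$.
As $L$ has finitely many components, for large $n$ the set $H_n\cap L$ is empty or is a single isolated point of $L$.
The Riemann map of $\sphere\setminus H_n$ therefore provides Jordan domains that decrease to $H_n$ and contain at most one point of $S$.

Let $D$ be such a neighborhood of $H_{n+1}$, and let $G$ be the component of $f^{-1}(D)$ containing $\gamma_n$.
The set $\sphere\setminus G$ is connected and misses $\partial H_n$, so $G$ contains either $H_n$ or $\sphere\setminus H_n$.
The second case is impossible once $H_n$ and $D$ are small.
Indeed, if we fix three points with distinct images, then two of them lie outside $H_n$, while $D$ contains at most one of the images.
Hence $H_n\subset G$.
Shrinking $D$, we find $N$ such that $f$ is defined on $H_n$ and $f(H_n)\subset H_{n+1}$ for all $n\ge N$.

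The diameters of $f^k(H_N)$ tend to zero, so the interior of $H_N$ lies in the Fatou set.
So does its boundary, and thus $H_N\subset U_N$.
Now $\gamma_N$ contracts in a Jordan neighborhood of $H_N$ inside $U_N$.
Lifting the homotopy by the covering $f^N:U_0\to U_N$ contracts $\gamma_0$.
\end{proof}

\subsection{The area inequality}
The second assertion below is a weak relative of \cite[Theorem~B]{BFJK} and \cite[Theorem~D]{Ye}.
In this form it follows directly from Ye's area computation.
We puncture at preimages instead of periodic points, as is done in other settings in \cite[Section~4]{PRW} and \cite[Section~8]{Ye}.

\begin{proposition}\label{prop:area}
Let $K\subset\sphere$ be closed, with $\infty\in K$ and $|K|\ge3$, and suppose that $E=(S\cup f(K))\setminus K$ is finite.
Let $(U_n)$ be a wandering orbit of simply connected components avoiding $K\cup E$.
Then $K$ is infinite, and for every $\varepsilon>0$ there are $z\in W$ and $a\in K\cap\C$ with
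\begin{equation}\label{eq:near}
 |z-a|<(1+\varepsilon)\delta(z).
\end{equation}
\end{proposition}
\begin{proof}
Each $f:U_n\to U_{n+1}$ is a conformal isomorphism.
Put $X=\sphere\setminus K$.
For a compact set $B\subset U_0$, write $B_n=f^n(B)$.
We claim that
\begin{equation}\label{eq:area}
 \alpha_{U_0}(B)\le|E|+\liminf_{n\to\infty}\alpha_X(B_n).
\end{equation}

Choose a three-point set $T\subset K$ containing $\infty$, and let $P=\bigcup_{n\ge0}f^{-n}(T)$.
This countable set misses $W$.
Outside $\overline P$ all iterates are defined and omit $T$.
By Montel's theorem, $U_0$ is therefore a component of $\sphere\setminus\overline P$.
Exhaust $P$ by increasing finite sets $P_j\supset T$ with $f(P_j\setminus T)\subset P_j$, by including with each point its orbit up to the first visit to $T$.

Put $X_j=X\setminus P_j$ and $Y_j=X_j\setminus E$.
Then $W\subset Y_j$, and $f^{-1}(Y_j)$ is a subset of $X_j$ that covers $Y_j$.
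Since $f$ is injective on $B_n$,
\[
 \alpha_{X_j}(B_n)\le\alpha_{f^{-1}(Y_j)}(B_n)=\alpha_{Y_j}(B_{n+1})
 =\alpha_{X_j}(B_{n+1})+(\alpha_{Y_j}-\alpha_{X_j})(B_{n+1}).
\]
The $B_n$ are disjoint, so summation and Lemma~\ref{lem:puncture} give
\[
 \alpha_{\sphere\setminus P_j}(B)\le\alpha_{X_j}(B)\le|E|+\alpha_{X_j}(B_n)\qquad(n\ge0).
\]
By the same lemma, $\alpha_{X_j}-\alpha_X$ is a finite measure, so its mass on $B_n$ tends to zero.
Letting $n\to\infty$ and then $j\to\infty$, we obtain \eqref{eq:area} from Lemma~\ref{lem:kernel}.

If $K$ were finite, $X$ would have finite area and $\alpha_X(B_n)$ would tend to zero.
Then \eqref{eq:area} would contradict $\alpha_{U_0}(U_0)=\infty$.

Next suppose that $D(z,(1+\varepsilon)\delta(z))\subset X$ for all $z\in W$, and put $t=1/(1+\varepsilon)$.
There is $\lambda<1$ such that $|g'(0)|\le\lambda$ for every holomorphic $g:\D\to\D$ that fixes $0$ and omits a point of modulus at most $t$.
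Otherwise a sequence of such maps would converge to a rotation, contrary to Rouch\'e's theorem.

Given $z\in U_n$, let $\varphi:\D\to U_n$ be a Riemann map and $\pi$ a universal cover of the component of $X$ containing $z$, both sending $0$ to $z$.
Write $\varphi=\pi\circ g$ with $g(0)=0$.
Let $q$ be a Julia point with $|q-z|=\delta(z)$.
Schwarz's lemma for the branch of $\pi^{-1}$ on $D(z,\delta(z)/t)$ shows that $q=\pi(\zeta)$ for some $|\zeta|\le t$.
Since $q\notin U_n$, the map $g$ omits $\zeta$.
Hence $\rho_X(z)/\rho_{U_n}(z)=|g'(0)|\le\lambda$, and so
\[
 \alpha_X(B_n)\le\lambda^2\alpha_{U_n}(B_n)=\lambda^2\alpha_{U_0}(B).
\]
Now \eqref{eq:area} gives $(1-\lambda^2)\alpha_{U_0}(B)\le|E|$ for all compact $B\subset U_0$, which is again impossible.
\end{proof}

\section{Proofs of the no-wandering theorems}\label{sec:proof}

\subsection{Rational maps and finite singular sets}\label{sec:finite}

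\begin{proof}[Proof of Theorem~\ref{thm:main} for rational maps and for $\SSS$]
Here $S$ is finite.
Take $K=\{0,1,\infty\}$.
A wandering orbit may be assumed to avoid $S\cup K\cup f(K)$.
Its components are simply connected by Proposition~\ref{prop:simple} with $L=S$.
Proposition~\ref{prop:area} then says that $K$ is infinite, a contradiction.
\end{proof}

\subsection{The differential equations and their scale}
From now on $f\in\F\cup\N\cup\RR$ is transcendental, and $y=f-z$.
Lemmas~\ref{lem:p}--\ref{lem:singular} involve no dynamics.
Their content is also established in \cite[Section~4]{Ye}, and the proof of the first is taken from there.

\begin{lemma}\label{lem:p}
If $f\in\N$, then $p$ is constant.
\end{lemma}
\begin{proof}
We have $y'=re^py-1$, so $y$ can have poles only at poles of $r$.
As $y$ has finite order, $|y(z)|\le\exp(|z|^k)$ for some $k$ and all large $|z|$.
We use Gundersen's estimate \cite[Corollary~1]{Gundersen}: if $y$ is transcendental meromorphic of finite order $\sigma$, then on almost every ray from $0$ one has $|y'/y|\le|z|^{\sigma}$ for all sufficiently large $|z|$.

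Suppose that $p$ is nonconstant.
On all but finitely many rays, $re^p$ grows or decays at least exponentially.
On almost every ray of growth, $1/y=re^p-y'/y\to\infty$.
On a ray of decay, Gronwall's inequality gives $y=O(|z|)$.
Thus $y/z$ is eventually bounded on almost every ray.
Choose finitely many such rays with angular gaps less than $\pi/k$.
By the Phragm\'en--Lindel\"of principle, $y/z$ is bounded near $\infty$, contrary to transcendence.
\end{proof}

Consequently $f$ satisfies one of the following equations with a rational $r\not\equiv0$.
The last column defines $s$.
\begin{equation}\label{eq:table}
\begin{array}{c@{\qquad}l@{\qquad}l}
 \F& f'=1+ry& s=|r|\\[2pt]
 \N& f'=ry& s=|r|\\[2pt]
 \RR_1& f'=ry^2& s=|r|^{1/2}\\[2pt]
 \RR_2& f'=ry(f-\tau)& s=|r|\,|z-\tau|
\end{array}
\end{equation}
In the first row $r=R'/R+Q'$.
In the first three rows we set $\tau=\infty$.
In all cases $s(z)\sim\kappa|z|^m$ as $z\to\infty$, for some $\kappa>0$ and real $m$.

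\begin{lemma}\label{lem:m}
We have $m>-1$.
\end{lemma}
\begin{proof}
For $\F$, transcendence gives $m=\deg Q-1\ge0$.
In the other cases suppose that $m\le-1$, and put $g=f/z$.
Substituting \eqref{eq:table} in $zg'=f'-g$ gives $zg'=c_0+c_1g+c_2g^2$, with all $c_i$ holomorphic at $\infty$.
Hence, near $\infty$, we have $g=u/v$ for a possibly multivalued solution of the linear system
\[
 zu'=c_1u+c_0v,\qquad zv'=-c_2u.
\]
Since $g$ is single-valued, continuation around $\infty$ multiplies $(u,v)$ by a nonzero constant $e^{2\pi i\beta}$.
So $z^{-\beta}(u,v)$ is single-valued.
By Gronwall's inequality along rays it has polynomial growth, and it is therefore meromorphic at $\infty$.
This makes $f$ rational, a contradiction.
\end{proof}

Thus $1/s(z)=o(|z|)$.
In particular, as $z\to\infty$,
\begin{equation}\label{eq:slow}
 r(\zeta)/r(z)\to1\quad\text{and}\quad s(\zeta)/s(z)\to1
 \qquad\text{uniformly for }|\zeta-z|\le2/s(z).
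\end{equation}

\begin{lemma}\label{lem:singular}
Every point of $S\setminus\{\tau,\infty\}$ is a critical value.
\end{lemma}
\begin{proof}
Suppose that $v\in\C\setminus\{\tau\}$ is not a critical value.
Let $\Delta$ be a closed disk about $v$ that omits $\tau$.
As $z\to\infty$ in $f^{-1}(\Delta)$, we have $y\sim-z$ and $s|y|\to\infty$.
So $|f'|\to\infty$ in the first three rows of \eqref{eq:table}.
In the last row $|f'|\sim s|f-\tau|$, which is bounded away from zero because $m$ is then an integer greater than $-1$.
A bounded set contains only finitely many critical points.
After shrinking $\Delta$, we therefore have $|f'|\ge c>0$ on all of $f^{-1}(\Delta)$.

Every local inverse of $f$ over $\Delta$ now has derivative at most $1/c$ in modulus.
It has a finite limit at the end of any segment along which it is continued, and $f$ is locally invertible at that limit.
It thus extends to the whole interior of $\Delta$, and $v\notin S$.
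\end{proof}

\subsection{Disks in wandering components}

\begin{lemma}\label{lem:koebe}
Let $(U_n)$ be a wandering orbit that avoids $\tau$ and the poles of $r$, with $f$ univalent on each $U_n$.
Then $\delta s\le5$ on $W$.
\end{lemma}
\begin{proof}
Fix $z\in U_n$ and write $\delta=\delta(z)$.
On $D(z,\delta)\subset U_n$ the map $f$ is univalent and takes values in $U_{n+1}$.
It therefore omits $\tau$, $\infty$, and the disk $D(z,\delta)$ itself.
In particular $\delta\le|y(z)|$.

By Koebe's one-quarter theorem, a zero-free univalent function $g$ on this disk satisfies $\delta|g'(z)|\le4|g(z)|$.
Apply this to $g(\zeta)=f(\zeta)-z$ and, for $\RR_2$, to $g(\zeta)=(f(\zeta)-z)/(f(\zeta)-\tau)$.
At the point $z$ we obtain
\[
 \frac{\delta}{|y|}\le1,\qquad
 \frac{\delta|f'|}{|y|}\le4,\qquad
 \frac{\delta|f'|\,|z-\tau|}{|y|\,|f-\tau|}\le4.
\]
The four rows of \eqref{eq:table} now give $\delta s\le5$, $\delta s\le4$, $(\delta s)^2\le4$ and $\delta s\le4$, respectively.
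\end{proof}

\subsection{Disks around the singular orbits}
The set $A$ below plays the part of the invariant strips and disks in \cite[Section~4]{Ye}.

\begin{proposition}\label{prop:A}
There are a closed set $A\subset\C$ with $f(A)\subset A$ and a finite set $Z\subset\sphere$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ contains all but finitely many critical values;
\item $\delta s\ge1/20$ on $A$;
\item each point of $A$ lies in an invariant Fatou component whose closure in $\sphere$ meets $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $\N$ and $\RR$]
For a large $M$, let $A$ be the set of fixed points $a$ with $|a|>M$.
Let $Z$ consist of $\infty$ and the remaining fixed points.
At a zero of $f'$ of large modulus, \eqref{eq:table} gives $f(z)=z$ or $f(z)=\tau$.
This proves (a).

For large $|z|$, each of the three equations implies
\[
 |f'|\le s|y|+s^2|y|^2.
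\]
For $\RR_2$ this uses $|f-\tau|\le|z-\tau|+|y|$ and $|r|=s/|z-\tau|\le s^2$.
Let $a\in A$ and $D=D(a,1/(20s(a)))$.
By \eqref{eq:slow}, $s\le2s(a)$ on $D$.
If $z$ and $f(z)$ both lie in $D$, then $s(z)|y(z)|\le1/5$, so $|f'(z)|<1/2$.
Integration along a radius of $D$ gives $|f(z)-a|\le|z-a|/2$ for as long as $f$ stays in $D$, and hence along the whole radius.
Thus $a$ is attracting and $D$ lies in its immediate basin $\Omega$.
This proves (b).

If $\Omega$ is unbounded, then $\infty\in\overline\Omega$.
If it is bounded, we find a fixed point on $\partial\Omega$ by a pullback argument that goes back to Fatou; compare \cite[Section~4.2]{Ye}.
Such a point belongs to the Julia set, hence to $Z$, and (c) follows.

For bounded $\Omega$, the map $f$ is holomorphic near $\overline\Omega$, and $f:\Omega\to\Omega$ is proper with finitely many critical points.
Remove from $\Omega$ the point $a$ and the forward orbits of these critical points.
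What remains is a domain $\Omega^*$, and $\Omega\cap f^{-1}(\Omega^*)$ is a subset of $\Omega^*$ that covers $\Omega^*$.
Join a point $z_0\in\Omega^*$ to a preimage $z_1\in\Omega^*$ by a smooth path in $\Omega^*$.
Successive lifts of this path join points $z_k$ and $z_{k+1}$ with $f(z_{k+1})=z_k$, and their hyperbolic lengths in $\Omega^*$ do not increase.

Let $q$ be a limit point of $(z_k)$.
Since $f^k(z_k)=z_0\ne a$, while $f^k\to a$ locally uniformly in $\Omega$, we have $q\in\partial\Omega$.
The hyperbolic distance from $z_k$ to $f(z_k)$ is bounded in $\Omega^*$, and therefore in a large disk punctured at $q$.
That metric is complete, so $f(z_k)\to q$ along any subsequence on which $z_k\to q$.
Hence $f(q)=q$.
\end{proof}

\begin{proof}[Proof for $\F$]
Put
\[
 w=1-f'=-ry=-rRe^Q,\qquad \Phi=|Q|-3\Rea Q.
\]
Near $\infty$, the function $f$ has no poles, $w$ has no zeros, and both $w'/w=r+r'/r$ and $Q'$ are asymptotic to $r$.
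Let $|z|$ be large, and suppose that $h=r(z)(\zeta-z)$ satisfies $|h|\le2$.
Integrating from $z$ to $\zeta$ and using \eqref{eq:slow}, we get
\begin{equation}\label{eq:step}
 \Bigl|\log\frac{w(\zeta)}{w(z)}-h\Bigr|\le\frac{|h|}{10},
 \qquad
 |Q(\zeta)-Q(z)-h|\le\frac{|h|}{10}.
\end{equation}
Choose $M$ so that $\Phi(z)\ge M$ forces $|z|$ to be this large.
Define the closed sets
\begin{align*}
 A&=\{\Phi\ge M+1,\ |w|\le1,\ |\arg w|\le\tfrac12\},\\
 A^+&=\{\Phi\ge M,\ |w|\le\tfrac32,\ |\arg w|\le1\}.
\end{align*}

We claim that if $z$ belongs to either set, then so does the whole segment $[z,f(z)]$.
For $\zeta$ on this segment we have $h=-te^{i\theta}$, where $\theta=\arg w(z)$ and $0\le t\le|w(z)|\le3/2$.
Since $|\theta|\le1$, we have $\cos\theta>1/2$ and $|\theta-t\sin\theta|\le(1-t/4)|\theta|$.
So \eqref{eq:step} gives
\[
 |w(\zeta)|\le|w(z)|,\qquad
 |\arg w(\zeta)|\le\Bigl(1-\frac t4\Bigr)|\theta|+\frac t{10}\le\max\Bigl\{|\theta|,\frac12\Bigr\},
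\]
and
\begin{equation}\label{eq:Phi}
 \Phi(\zeta)-\Phi(z)\ge-\frac{11t}{10}+3\Bigl(\frac t2-\frac t{10}\Bigr)=\frac t{10}.
\end{equation}
This proves the claim.
In particular, both sets are forward invariant.

At a zero of $f'$ we have $w=1$, so $\Rea Q=O(\log|z|)$.
Thus $\Phi\to\infty$ along these zeros, and all but finitely many of them lie in $A$.
This proves (a).

Let $a\in A$.
By \eqref{eq:step}, on $D(a,1/(5s(a)))$ both $\log w$ and $Q$ differ from their values at $a$ by less than $1/4$.
This disk therefore lies in $A^+$.
The iterates on it stay in $A^+$, which omits a neighborhood of $0$, so they form a normal family.
This proves (b).

The segment $[a,f(a)]\subset A$ lies in the Fatou set, so the component containing $a$ is invariant.
By \eqref{eq:Phi}, $\Phi$ increases by at least $|w|/10$ at each step of the orbit of $a$.
On a bounded part of $A$, the function $\Phi$ is bounded and $|w|$ is bounded away from zero.
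The orbit is therefore unbounded, and (c) holds with $Z=\{\infty\}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\F\cup\N\cup\RR$]
Take $A$ and $Z$ from Proposition~\ref{prop:A}.
By Lemma~\ref{lem:singular}, $S\setminus A$ is finite.
In view of Section~\ref{sec:finite}, we may assume that $A$ is infinite.
Suppose that there is a wandering orbit.
We may assume that it avoids $S\setminus A$, $\tau$, and the poles of $r$.

For $q\in Z$, take the union of all invariant Fatou components whose closures contain $q$, and let $L_q$ be its closure in $\sphere$.
Each $L_q$ is connected or empty, and it misses the open set $W$.
By Proposition~\ref{prop:A}(c), these sets cover $A$.
Proposition~\ref{prop:simple} therefore applies with $L=(S\setminus A)\cup\bigcup_{q\in Z}L_q$.
So the $U_n$ are simply connected, and $f$ is univalent on each of them.

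By Lemma~\ref{lem:koebe} and Proposition~\ref{prop:A}(b), there is a constant $C$ with
\begin{equation}\label{eq:bounds}
 \delta(z)\le C(1+|z|)^{-m}\quad(z\in W),\qquad
 \delta(a)\ge C^{-1}(1+|a|)^{-m}\quad(a\in A).
\end{equation}
On bounded sets these bounds hold simply because $\delta$ is continuous on $\C$ and positive on the closed set $A$.

Let $0<\varepsilon<1$.
Proposition~\ref{prop:area} with $K=A\cup\{\infty\}$ gives $z\in W$ and $a\in A$ satisfying \eqref{eq:near}.
The disks $D(z,\delta(z))$ and $D(a,\delta(a))$ lie in different Fatou components, so
\[
 \delta(a)\le|z-a|-\delta(z)<\varepsilon\,\delta(z).
\]
On the other hand, $|z-a|\le2C(1+|z|)^{-m}$.
Since $m>-1$, the ratio $(1+|a|)/(1+|z|)$ lies between two positive constants that depend only on $C$ and $m$.
Then \eqref{eq:bounds} gives $\delta(a)\ge c\,\delta(z)$ with $c>0$ independent of $\varepsilon$.
For $\varepsilon<c$ this is a contradiction.
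\end{proof}

\end{document}
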